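\documentclass[submission, Phys]{SciPost}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}{\Large \textbf{
The least cost of a temperature difference
}}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We determine the least entropy production rate of a long chain of $n$ oscillators, each with its own heat bath, when the end temperatures are prescribed and all others are free. For a class of anharmonic chains, pinned or unpinned, at every damping and every temperature ratio, we prove that it is asymptotic to $n^{-1}(\int\sqrt{\kappa(T)}\,dT/T)^2$, with $\kappa$ the conductivity, and we identify the optimal profile. Harmonic springs give the squared-log law of Polettini and Garilli, which they obtained numerically at large damping. For their model we then prove a formula that is uniform in the damping $\gamma$. It shows that the flat profiles seen at small damping are a contact effect, which disappears once $\gamma^2 n$ is large.
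}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction}

A conductor whose ends are held at temperatures $T_L$ and $T_R$ produces entropy. The cost can be lowered by exchanging heat with the conductor along its length, and one may ask by how much. Polettini and Garilli \cite{pg} posed this question for a harmonic chain with a bath at every site. From the Fourier law they argued that the least entropy production rate (EPR) is proportional to $\log^2(T_R/T_L)$ over the length, with an exponential optimal profile. Their numerical minimization agreed at large damping, while at small damping the profile flattened.

Here we solve the minimization for long chains. Our first result (Theorem \ref{th:main}) is that the least EPR of $n$ oscillators satisfies
\begin{align}
\lim_{n\to\infty} n\,\sigma_n^\ast=\left(\int_{T_L}^{T_R}\frac{\sqrt{\kappa(T)}}{T}\,dT\right)^2 . \label{eq:main}
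\end{align}
This holds at any damping $\gamma>0$, for smooth, even, uniformly convex potentials with bounded second and higher derivatives. Neither the anharmonicity nor the temperature difference needs to be small, and nothing is assumed about the competing profiles. In the model of Ref.\,\cite{pg}, with frequency $\omega$, the right-hand side is $(\omega^2/2\gamma)\log^2(T_R/T_L)$. We also give anharmonic chains for which the squared-log law fails. Our second result (Theorem \ref{th:cross}) is an asymptotic formula for the harmonic chain that holds uniformly over $0<\gamma<\infty$, and so covers the whole passage from flat to exponential profiles.

The macroscopic version of Eq.\,(\ref{eq:main}), with the Fourier law as an input, goes back to Bejan and Smith \cite{bejan}. Microscopic work has mostly concerned the self-consistent profile \cite{brv}, in which the inner baths exchange no heat on average. For that profile the Fourier law in pinned harmonic crystals is proven in Ref.\,\cite{bll}, and a ballistic-to-diffusive crossover is studied in Ref.\,\cite{roy}. The rigorous work closest to ours is Ref.\,\cite{bllo}, on pinned anharmonic crystals. In one dimension it bounds the EPR of one particular profile by $O(1/n)$, and it solves the minimization at fixed $n$ to leading order in $T_R-T_L$. Equation (\ref{eq:main}) requires the sharp constant at a finite temperature difference, and a matching lower bound over all profiles.

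Several of our tools are borrowed. The identification of local equilibrium follows the entropy method \cite{gpv}. Fisher information was transferred from momenta to positions in a temperature gradient, by a different computation, in Ref.\,\cite{letizia}. Closed forms come from Varadhan's nongradient method \cite{varadhan}.

\section{Heuristics}

This section only serves as orientation. If the current is $J=-\kappa(T)T'$, a conductor of length $\ell$ has EPR
\begin{align}
\int_0^\ell \kappa(T)\frac{T'^2}{T^2}\,dx=\int_0^\ell\Big(\frac{d}{dx}\Phi(T)\Big)^2dx,
\qquad \Phi(T):=\int_1^T\frac{\sqrt{\kappa(t)}}{t}\,dt . \label{eq:phi}
\end{align}
By the Cauchy--Schwarz inequality this is at least $[\Phi(T_R)-\Phi(T_L)]^2/\ell$, with equality only if $\Phi(T(x))$ is affine. Thus $\Phi$ measures a thermodynamic length, in the sense of Ref.\,\cite{salamon}.

At small damping the contacts matter too. An end oscillator whose kinetic temperature differs from that of its bath by a factor $e^{u}$ should add a cost $\gamma\psi(u)$, where
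\begin{align}
\psi(u):=e^u+e^{-u}-2=4\sinh^2(u/2).
\end{align}
Put two such contacts in series with a bulk of conductivity $\omega^2/2\gamma$. With $\Lambda:=\log(T_R/T_L)$, the guess for the least EPR is
\begin{align}
\Sigma(\Lambda):=\min_u\Big[2\gamma\,\psi(u)+\frac{\omega^2(\Lambda-2u)^2}{2\gamma n}\Big]. \label{eq:Sigma}
\end{align}
Both arguments presuppose a smooth bulk profile close to local equilibrium. A proof must show that irregular profiles, or very hot or cold baths, cannot do better.

\section{Model}

Take $n$ unit masses with displacements $q_k$ and momenta $p_k$, between walls $q_0=q_{n+1}=0$. With $r_k=q_{k+1}-q_k$, the energy is
\begin{align}
H=\sum_{k=1}^n\frac{p_k^2}{2}+U,\qquad U=\sum_{k=0}^nV(r_k)+\sum_{k=1}^nW(q_k).
\end{align}
We assume that $V$ and $W$ are smooth and even, that each of their derivatives of order two or higher is bounded, and that $\inf V''>0$. The chain is either {\it unpinned}, $W=0$, or {\it pinned}, $\inf W''>0$. The model of Ref.\,\cite{pg} is $V=\omega^2r^2/2$, $W=0$. We write $U_k=\partial_{q_k}U$ and $U_{kh}=\partial_{q_k}\partial_{q_h}U$. The dynamics is
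\begin{align}
dq_k=p_k\,dt,\qquad dp_k=-(U_k+\gamma p_k)\,dt+\sqrt{2\gamma T_k}\,dw_k,
\end{align}
with independent Brownian motions $w_k$. Its generator is denoted by $L$.

For any positive temperatures there is a unique stationary state, with moments of all orders \cite{msh}. Its density $\rho$ is smooth by H\"ormander's theorem. We write $\av{\cdot}$ for stationary averages and $\|g\|=\av{g^2}^{1/2}$. Let $\mathcal C$ be the class of smooth functions that are polynomially bounded together with all derivatives. The semigroup $e^{tL}$ preserves $\mathcal C$ and contracts $\|\cdot\|$, and $\av{Lg}=0$ on $\mathcal C$. The EPR and its least value are
\begin{align}
\sigma:=\gamma\sum_{k=1}^n\Big(\frac{\av{p_k^2}}{T_k}-1\Big),\qquad
\sigma_n^\ast:=\inf\{\sigma:\ T_1=T_L,\ T_n=T_R,\ T_2,\dots,T_{n-1}>0\}.
\end{align}

Stationarity of $q_k$, $H$, $|\bs q|^2$ and $\bs q\cdot\bs p$ gives $\av{p_k}=0$ and the virial identity
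\begin{align}
\sum_{k=1}^nT_k=\sum_{k=1}^n\av{p_k^2}=\sum_{k=0}^n\av{r_kV'(r_k)}+\sum_{k=1}^n\av{q_kW'(q_k)}. \label{eq:virial}
\end{align}
The energy balance of the first $k$ oscillators, followed by a summation by parts, gives
\begin{align}
J_k:=-\av{p_kV'(r_k)}=\gamma\sum_{h\le k}(T_h-\av{p_h^2}),\qquad
\sigma=\sum_{k=1}^{n-1}\Big(\frac1{T_{k+1}}-\frac1{T_k}\Big)J_k. \label{eq:bilinear}
\end{align}

We measure the distance from equilibrium with the operators
\begin{align}
D_k:=p_k-T_k\partial_{p_k},\qquad B_k:=U_k-T_k\partial_{q_k}.
\end{align}
In a Gibbs state $\av{D_kg}=\av{B_kg}=0$ for all $g$. Direct differentiation yields
\begin{subequations}
\begin{align}
L&=\sum_h\big(D_h\partial_{q_h}-B_h\partial_{p_h}-\gamma D_h\partial_{p_h}\big), \label{eq:L}\\
[B_k,B_h]&=(T_h-T_k)U_{kh},\qquad [D_k,D_h]=[D_k,B_h]=0, \label{eq:BB}\\
[L,D_k]&=-B_k-\gamma D_k, \label{eq:LD}\\
[L,B_k]&=\sum_hU_{kh}\Big[\frac{T_k}{T_h}D_h+\Big(1-\frac{T_k}{T_h}\Big)p_h\Big]. \label{eq:LB}
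\end{align}
\end{subequations}
Let $d_k$ and $b_k$ be the suprema of $|\av{D_kg}|$ and $|\av{B_kg}|$ over $g\in\mathcal C$ with $\|g\|\le1$. The familiar expression of the EPR as a Fisher information (Appendix \ref{app:fisher}) reads
\begin{align}
\sigma=\gamma\sum_k d_k^2/T_k. \label{eq:fisher}
\end{align}

\section{Results}

Unless stated otherwise, $C$ denotes constants that depend only on $V$, $W$ and $\gamma$. We set $x_k=(k-1)/(n-1)$.

\subsection{Stationary distribution}

We first show that a small EPR by itself forces the profile to be regular.

\begin{lemma}\label{lem:apriori}
There is $\sigma_0>0$, depending only on $V,W,\gamma$, such that every profile with $\sigma\le\sigma_0$ satisfies
\begin{align}
\sum_k\log^2\frac{T_{k+1}}{T_k}+\sum_k\frac{b_k^2}{T_k}\le C\sigma .
\end{align}
\end{lemma}

{\it Proof.} Let $\epsilon_k=d_k/\sqrt{T_k}$, so that $\epsilon_k\le\sqrt{\sigma_0/\gamma}\le 1$, and let $\bar T_k=\max_{|j-k|\le1}T_j$. From $\|p_k\|^2=T_k+\av{D_kp_k}$ we get $\|p_k\|\le2\sqrt{T_k}$. Equation (\ref{eq:LD}) gives $\av{B_kg}=\av{D_k(L-\gamma)g}$. Choosing $g=U_h$, for which $Lg=\sum_jU_{hj}p_j$, we find
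\begin{align}
\big|\av{U_kU_h}-T_k\av{U_{kh}}\big|\le d_k\big(C\bar T_h^{1/2}+\gamma\|U_h\|\big).
\end{align}
The case $h=k$ gives $\|U_k\|\le C\bar T_k^{1/2}$. Now subtract the cases $(k,k+1)$ and $(k+1,k)$. Since $-U_{k,k+1}\ge\inf V''$,
\begin{align}
|T_{k+1}-T_k|\le C(\epsilon_k+\epsilon_{k+1})\max(\bar T_k,\bar T_{k+1}). \label{eq:step}
\end{align}

Fix $k$ and let $h$ maximize $2^{-|h-k|}T_h$. Then $T_j\le2^{|j-h|}T_h$ for all $j$. If $h\ne k$, the neighbour of $h$ on the side of $k$ has temperature at most $T_h/2$. On that bond Eq.\,(\ref{eq:step}) gives $T_h/2\le C\sqrt{\sigma_0}\,T_h$, which is false for small $\sigma_0$. Hence $h=k$, and $T_j\le2^{|j-k|}T_k$ for all $j,k$. Equation (\ref{eq:step}) becomes $|T_k/T_h-1|\le C(\epsilon_k+\epsilon_h)$ for neighbouring sites, which bounds the first sum.

For the second sum take $\|g\|\le1$, and set $X(t)=\av{D_ke^{tL}g}$ and $Y(t)=\av{B_ke^{tL}g}$. Then $|X|\le d_k$, and Eq.\,(\ref{eq:LD}) gives $Y=\dot X-\gamma X$. Equation (\ref{eq:LB}) and the bound just proven give $|\dot Y|\le C\sqrt{T_k}\sum_{|h-k|\le1}\epsilon_h$. Integrating over $0\le t\le1$, we get $|Y(0)|\le(2+\gamma)d_k+\sup|\dot Y|$. Thus $b_k\le C\sqrt{T_k}\sum_{|h-k|\le1}\epsilon_h$. $\square$

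\medskip
Conversely, smooth profiles are cheap. We have $|J_k|=|\av{D_kV'(r_k)}|\le d_k\|V'(r_k)\|$ and $V'(r)^2\le\|V''\|_\infty\,rV'(r)$. If $T_k=T(x_k)$ with $T$ positive and $C^1$, Eqs.\,(\ref{eq:virial}), (\ref{eq:bilinear}) and (\ref{eq:fisher}) therefore give
\begin{align}
\sum_k|J_k|\le C'\sqrt{n\sigma},\qquad n\sigma\le C'\|T'\|_\infty^2, \label{eq:cheap}
\end{align}
where $C'$ also depends on upper and lower bounds for $T$.

Call a sequence of profiles {\it regular} if $n\sigma$ has a finite limit, and the linear interpolations of the points $(x_k,T_k)$ converge, uniformly and weakly in $H^1(0,1)$, to a positive function $T(x)$. By Lemma \ref{lem:apriori}, every sequence with $T_1$ fixed and $n\sigma$ bounded has a regular subsequence.

To describe its limit we use the infinite chain. Its variables are $z_h=(q_h,p_h)$, $h\in\mathbb Z$, in the pinned case. In the unpinned case they are $z_h=(r_h,p_h)$, and $\partial_{q_h}$ means $\partial_{r_{h-1}}-\partial_{r_h}$. Finite configurations are extended by $q=p=0$, and $\tau_k$ is the shift by $k$ sites. A function is {\it local} if it depends on finitely many variables, and $\Cloc$ denotes the local functions of class $\mathcal C$. Let $\mu_T$ be the Gibbs state at temperature $T$. In the unpinned case it is the product measure with weights $e^{-(p^2/2+V(r))/T}$. In both cases it is shift invariant, and $\mu_T(g)$ is continuous in $T$ for $g\in\Cloc$. These facts and the next lemma are proven in Appendix \ref{app:le}.

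\begin{lemma}\label{lem:le}
Along a regular sequence, for every continuous local $g$ of at most quadratic growth,
$n^{-1}\sum_k|\av{\tau_kg}-\mu_{T(x_k)}(g)|\to0$.
\end{lemma}

\subsection{Conductivity}

The EPR is carried by the correction of order $1/n$ to local equilibrium. We now characterize this correction through an equilibrium problem.

Fix $T$ and write $\mu=\mu_T$. Let $i,j$ run over the labels $p_h,q_h$, and let $\partial_i^\ast=(\partial_iH)/T-\partial_i$ be the adjoint of $\partial_i$. Thus $T\partial_i^\ast$ is $D_h$ or $B_h$ at the uniform temperature $T$. A {\it form} is a pair $\bs f=(\xi,\zeta)\in L^2(\mu)^2$, with components $f_{p_h}=\xi_h:=\tau_h\xi$ and $f_{q_h}=\zeta_h:=\tau_h\zeta$. It is {\it closed} if
\begin{align}
\mu(f_i\,\partial_j^\ast g)=\mu(f_j\,\partial_i^\ast g)\qquad\text{for all $i,j$ and all }g\in\Cloc. \label{eq:closed}
\end{align}
The constant form $(0,1)$ is closed. So is the {\it exact} form $(F_p,F_q)$ of any $F\in\Cloc$, where $F_p=\sum_h\partial_{p_0}\tau_hF$ and $F_q=\sum_h\partial_{q_0}\tau_hF$. Appendix \ref{app:closed} proves the converse.

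\begin{lemma}\label{lem:closed}
The exact forms and $(0,1)$ span a dense subspace of the closed forms.
\end{lemma}

Let $v=[V'(r_{-1})+V'(r_0)]/2$. The {\it cell problem} with amplitude $a\in\mathbb R$ asks for a closed form $(\xi,\zeta)$ such that
\begin{align}
\mu(\xi)=0,\qquad \mu(\gamma\xi F_p+\zeta F_p-\xi F_q)=a\,\mu(vF_p)\quad\text{for all }F\in\Cloc. \label{eq:cell}
\end{align}
By Lemma \ref{lem:closed} we may replace $(F_p,F_q)$ with any closed form. If we use the solution itself, the terms containing $\zeta$ cancel, leaving $\gamma\mu(\xi^2)=a\mu(v\xi)$. In particular $\xi=0$ when $a=0$, so by linearity $\xi$ is unique for every $a$. Whenever a solution with $a=1$ exists, we use it to define
\begin{align}
\kappa(T):=\mu(v\xi)/T=\gamma\,\mu(\xi^2)/T. \label{eq:kappa}
\end{align}
The chain itself supplies solutions. Given a regular sequence, let $m$ be the measure $dx\,\mu_{T(x)}(dz)$.

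\begin{lemma}\label{lem:response}
A regular sequence has a subsequence, and functions $\xi,\eta\in L^2(m)$, such that
\begin{align}
\sum_k\varphi(x_k)\av{D_k\tau_kg}\to m(\varphi\,\xi g),\qquad
\sum_k\varphi(x_k)\av{B_k\tau_kg}\to m(\varphi\,\eta g) \label{eq:limits}
\end{align}
for all continuous $\varphi$ on $[0,1]$ and all $g\in\Cloc$ of at most linear growth. Moreover
\begin{align}
\gamma\,m(\xi^2/T)\le\lim n\sigma,\qquad m(\eta^2/T)\le C\lim n\sigma. \label{eq:lsc}
\end{align}
For almost every $x$, the form $(\xi,\eta+av)$ solves the cell problem at temperature $T(x)$ with $a=T'(x)/T(x)$.
\end{lemma}

{\it Proof.} Let $G(x,z)$ be a finite sum of such products $\varphi g$. By Eq.\,(\ref{eq:fisher}),
\begin{align}
\Big|\sum_k\av{D_k\tau_kG(x_k,\cdot)}\Big|^2\le\frac{n\sigma}{\gamma}\cdot\frac1n\sum_kT_k\|\tau_kG(x_k,\cdot)\|^2 .
\end{align}
The last factor tends to $m(TG^2)$ by Lemma \ref{lem:le}. The functions $G$ are dense in the separable space $L^2(m)$, so a diagonal extraction and the Riesz theorem give $\xi$ and its bound. The same argument with Lemma \ref{lem:apriori} gives $\eta$. Relabelling the sums shows that replacing $D_k,B_k$ by $D_{k+h},B_{k+h}$ in Eq.\,(\ref{eq:limits}) replaces $\xi,\eta$ by $\xi_h,\eta_h$.

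Now let $\varphi$ have compact support in $(0,1)$, and let $F,g$ be smooth local functions with compact support in their variables. In each exact identity below we shift by $l$, multiply by $\varphi(x_l)$, sum over $l$ and pass to the limit. Since $\varphi$ is arbitrary, the result holds for almost every $x$. From $\av{p_l}=\av{D_l1}=0$ we get $\mu(\xi)=0$. From $\av{L\tau_lF}=0$ and Eq.\,(\ref{eq:L}) we get
\begin{align}
\mu(\xi F_q-\eta F_p-\gamma\xi F_p)=0,
\end{align}
which is Eq.\,(\ref{eq:cell}) for $\zeta=\eta+av$. From Eq.\,(\ref{eq:BB}) applied to $\tau_lg$ we get
\begin{align}
\mu(\xi_kD_hg)&=\mu(\xi_hD_kg),\qquad\mu(\xi_kB_hg)=\mu(\eta_hD_kg),\nonumber\\
\mu(\eta_kB_hg-\eta_hB_kg)&=(h-k)\,T'(x)\,\mu(U_{kh}g). \label{eq:curl}
\end{align}
Here the inner operators are at temperature $T(x)$, by the uniform convergence of the profiles. The last right-hand side is the limit of $\sum_l\varphi(x_l)(T_{l+h}-T_{l+k})\av{\tau_l(U_{kh}g)}$. Indeed, the rescaled temperature differences converge weakly in $L^2(0,1)$, while the bounded averages converge strongly by Lemma \ref{lem:le}.

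Finally, $\partial_{q_h}v_k-\partial_{q_k}v_h=-(h-k)U_{kh}$. Adding $av$ to $\eta$ thus cancels the right-hand side of Eq.\,(\ref{eq:curl}). It does not affect the other two relations, since $v$ is independent of the momenta. Hence $(\xi,\eta+av)$ is closed. A countable dense family of $F,g$ gives a common null set of $x$, and cutoffs extend the identities to $\Cloc$. $\square$

\begin{lemma}\label{lem:kappa}
The cell problem has a solution at every $T>0$, and $\kappa$ is continuous.
\end{lemma}

{\it Proof.} Fix a compact interval of positive temperatures. Apply Lemma \ref{lem:response} to the linear profile joining any two distinct temperatures in it. By Eqs.\,(\ref{eq:cheap}) and (\ref{eq:lsc}), $m(\xi^2+\eta^2)$ is at most a constant times $T'^2$. Dividing by $a$ at a suitable $x$ gives a solution with amplitude one at an intermediate temperature. Its norm is at most some $K$ that does not depend on the chosen pair. Such bounded solutions therefore exist at a dense set of temperatures.

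Let $T_j\to T$, with solutions $(\xi^j,\zeta^j)$ of norm at most $K$. Since $\mu_{T_j}(g^2)\to\mu_T(g^2)$ on $\Cloc$, along a subsequence the functionals $\mu_{T_j}(\xi^jg)$ and $\mu_{T_j}(\zeta^jg)$ converge to those of a form of norm at most $K$ in $L^2(\mu_T)^2$. Equations (\ref{eq:closed}) and (\ref{eq:cell}) pass to the limit. So a bounded solution exists at every $T$ in the interval. Repeating the argument for an arbitrary sequence $T_j\to T$, with $g=v$, uniqueness gives $\kappa(T_j)\to\kappa(T)$. $\square$

\subsection{Entropy production rate}

\begin{theorem}\label{th:main}
For every $\gamma>0$ one has $1/C\le\kappa(T)\le\|V''\|_\infty/\gamma$, and Eq.\,(\ref{eq:main}) holds for all $T_L,T_R>0$. Profiles with these end temperatures and $n(\sigma-\sigma_n^\ast)\to0$ converge uniformly to the function $T^\ast$ given by
\begin{align}
\Phi(T^\ast(x))=(1-x)\Phi(T_L)+x\Phi(T_R).
\end{align}
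If the chain is unpinned, then also
\begin{align}
\frac{\mu_T(V'')}{2\gamma}-\frac{\mathrm{Var}_{\mu_T}(V'')}{\gamma^3}\le\kappa(T)\le\frac{\mu_T(V'')}{2\gamma}. \label{eq:bounds}
\end{align}
\end{theorem}

{\it Proof.} By uniqueness, the function $\xi$ of Lemma \ref{lem:response} is $T'/T$ times the one in Eq.\,(\ref{eq:kappa}). Thus Eq.\,(\ref{eq:lsc}) says that every regular sequence satisfies
\begin{align}
\lim n\sigma\ge\int_0^1\kappa(T)\frac{T'^2}{T^2}\,dx. \label{eq:liminf}
\end{align}
Taking $F=V(r_0)$ in Eq.\,(\ref{eq:cell}) shows that $\mu(\xi V'(r_0))=\mu(\xi v)$. So Eq.\,(\ref{eq:limits}) with $g=V'(r_0)$ gives
\begin{align}
\sum_k\varphi(x_k)J_k\to-\int_0^1\varphi\,\kappa(T)\,T'\,dx, \label{eq:fourier}
\end{align}
which justifies calling $\kappa$ the conductivity. If $T_k=T(x_k)$ with $T$ of class $C^1$, we take $\varphi=(1/T)'$ and use Eqs.\,(\ref{eq:bilinear}) and (\ref{eq:cheap}). For such profiles $n\sigma$ converges and Eq.\,(\ref{eq:liminf}) is an equality.

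For a linear profile, this equality and Lemma \ref{lem:apriori} give $\int\kappa T'^2/T^2\ge\log^2(T(1)/T(0))/C$. Shrinking the temperature interval yields $\kappa\ge1/C$. From Eq.\,(\ref{eq:kappa}) we get $\kappa\le\mu(v^2)/\gamma T\le\|V''\|_\infty/\gamma$, because $\mu(r_0V'(r_0))\le T$. In particular $T^\ast$ is well defined and $C^1$.

The profile $T^\ast(x_k)$ gives the upper bound in Eq.\,(\ref{eq:main}). Nearly optimal profiles then have $n\sigma$ bounded, so each subsequence contains a regular one. Equation (\ref{eq:liminf}) and the Cauchy--Schwarz inequality give the lower bound, and force the limit profile to be $T^\ast$.

Now let $W=0$ and $\kappa_0=\mu(V'')/2\gamma$, so that $\mu(v^2)=\gamma T\kappa_0$. With $e_h=V'(r_h)^2-TV''(r_h)$ we have
\begin{align}
B_hv_h=(e_{h-1}-e_h)/2,\qquad D_h(p_{h-1}-p_{h+1})=p_{h-1}p_h-p_hp_{h+1}.
\end{align}
Summed over a large interval, these telescope to centred terms that are independent of any given local $F$. Hence $(0,v)$ and $(p_{-1}-p_1,0)$ are orthogonal to the exact forms. They are also orthogonal to $(0,1)$, and so to all closed forms. Take $a=1$ and $F=p_0v$ in Eq.\,(\ref{eq:cell}). Then $F_p=v$ and $F_q=\mu(V'')(p_{-1}-p_1)/2+R$, where
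\begin{align}
2R=(p_{-1}+p_0)\big[V''(r_{-1})-\mu(V'')\big]-(p_0+p_1)\big[V''(r_0)-\mu(V'')\big].
\end{align}
Note that $\mu(vR)=0$ and $\mu(R^2)=T\,\mathrm{Var}_\mu(V'')$. Equations (\ref{eq:cell}) and (\ref{eq:kappa}) now give
\begin{align}
\gamma T(\kappa_0-\kappa)=-\mu\big((\xi-v/\gamma)R\big),\qquad
\mu\big((\xi-v/\gamma)^2\big)=T(\kappa_0-\kappa)/\gamma .
\end{align}
The second identity shows that $\kappa\le\kappa_0$. The Cauchy--Schwarz inequality in the first gives the rest of Eq.\,(\ref{eq:bounds}). $\square$

\medskip
For harmonic springs the two bounds coincide. Hence, at every damping,
\begin{align}
n\sigma_n^\ast\to\frac{\omega^2}{2\gamma}\log^2\frac{T_R}{T_L},\qquad T^\ast(x)=T_L\,(T_R/T_L)^x. \label{eq:log2}
\end{align}
In general, a squared-log law holds for all pairs of end temperatures only if $\kappa$ is constant. Suppose that $W=0$ and that $V''$ has a limit at infinity different from $V''(0)$, as for $V=r^2/2+\log\cosh r$. Then $\mu_T(V'')$ has different limits as $T\to0$ and $T\to\infty$. By Eq.\,(\ref{eq:bounds}), the squared-log law fails for all sufficiently large $\gamma$.

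\subsection{Small damping}

To reconcile Eq.\,(\ref{eq:log2}) with the flat profiles of Ref.\,\cite{pg}, we now let $\gamma$ depend on $n$ in an arbitrary way.

\begin{theorem}\label{th:cross}
Let $V=\omega^2r^2/2$ and $W=0$, and fix $\Lambda=\log(T_R/T_L)>0$. Let $u\in(0,\Lambda/2)$ be the minimizer in Eq.\,(\ref{eq:Sigma}), that is, the root of
\begin{align}
\Lambda-2u=2n(\gamma/\omega)^2\sinh u .
\end{align}
The optimal profile is unique, and as $n\to\infty$, uniformly in $0<\gamma<\infty$,
\begin{align}
\frac{\sigma_n^\ast}{\Sigma(\Lambda)}\to1,\qquad
\max_{1<k<n}\Big|\log\frac{T_k^\ast}{T_L}-u-(\Lambda-2u)x_k\Big|\to0 .
\end{align}
\end{theorem}

We set $\omega=1$ by rescaling time. In this subsection and in Appendix \ref{app:harm}, constants depend at most on $\Lambda$, and the symbols $O,o$ are uniform in $\gamma$. The natural scale of the EPR is
\begin{align}
s:=(\gamma n+1/\gamma)^{-1}.
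\end{align}
Indeed $s\Lambda^2/2\le\Sigma(\Lambda)\le Cs$, as follows from $\psi(u)\ge u^2$ and from the choices $u=0$ and $u=\Lambda/2$.

The kinetic temperatures are $\av{p_k^2}=\sum_hM_{kh}T_h$, where $M$ is symmetric, with nonnegative entries and unit row sums (see Appendix \ref{app:harm} and Refs.\,\cite{bll,pg}). In the variables $\theta_k=\log(T_k/T_L)$,
\begin{align}
\sigma(\bs\theta)=\gamma\sum_{k<h}M_{kh}\,\psi(\theta_h-\theta_k)\ \ge\
E(\bs\theta):=\gamma\sum_{k<h}M_{kh}(\theta_h-\theta_k)^2. \label{eq:pairs}
\end{align}
Let $E(\cdot,\cdot)$ be the bilinear form of $E$, and let $\bs k=(1,\dots,n)$. Appendix \ref{app:harm} proves the following.

\begin{lemma}\label{lem:harm}
(i) One has $E(\bs k)\le n/2\gamma$, $\gamma M_{1n}=o(s)$, and
\begin{align}
\sum_hM_{1h}(h-1)^2\le\frac C{\gamma^2},\qquad
\sum_{k,h}M_{kh}|k-h|^3\le Cn\Big(\frac1{\gamma^3}+\frac{\log n}{\gamma^2}\Big). \label{eq:moments}
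\end{align}
(ii) Every vector splits as $\bs\theta=\bs\theta'+\bs\theta''$ with
$\gamma|\bs\theta'|^2+\gamma^{-1}\sum_k(\theta''_{k+1}-\theta''_k)^2\le CE(\bs\theta)$.

\noindent
(iii) If $\max_k|\theta_k|=O(1)$ and $E(\bs\theta)=O(s)$, then
$2\gamma E(\bs k,\bs\theta)=(M\bs\theta)_n-(M\bs\theta)_1+o(1)$.
\end{lemma}

{\it Proof of Theorem \ref{th:cross}.} The function $\sigma-E$ is convex, and by (ii) $E$ vanishes only on constants. So there is a unique minimizer $\bs\theta^\ast$. Its entries lie in $[0,\Lambda]$, since truncation does not increase $\sigma$. Call a pair in Eq.\,(\ref{eq:pairs}) an {\it end} pair if it contains $1$ or $n$, and an {\it inner} pair otherwise. Split $E=E_{\rm end}+E_{\rm in}$ accordingly.

For the upper bound, let $\delta=(\Lambda-2u)/(n-1)$. Define a trial profile by $\theta^\circ_1=0$, $\theta^\circ_n=\Lambda$, and $\theta_k^\circ=u+\delta(k-1)$ otherwise. From $\Sigma=O(s)$ we get $\gamma u^2=O(s)$ and $\delta^2n/\gamma=O(s)$. Since $s\le\gamma$, also $\delta/\gamma=O(n^{-1/2})$. Using $\psi(t)\le t^2+C|t|^3$ and (i), the inner pairs contribute at most
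\begin{align}
\frac{\delta^2n}{2\gamma}\Big[1+C\Big(\frac\delta\gamma+\delta\log n\Big)\Big]=\frac{(\Lambda-2u)^2}{2\gamma n}+o(s).
\end{align}
For the pairs $(1,h)$ with $h<n$, use $\psi(u+t)\le\psi(u)+C(ut+t^2)$ with $t=\delta(h-1)$. By (i), $\gamma\delta^2\sum_hM_{1h}(h-1)^2=O(s/n)$, and the cross term is then $O(s/\sqrt n)$. These pairs contribute at most $\gamma\psi(u)+o(s)$. The other end is symmetric, and the pair $(1,n)$ contributes $o(s)$. Thus $\sigma(\bs\theta^\circ)\le\Sigma(\Lambda)+o(s)$, and in particular $E(\bs\theta^\ast)=O(s)$.

For the lower bound, let $2\bar u=(M\bs\theta^\ast)_1+\Lambda-(M\bs\theta^\ast)_n$. Apply Jensen's inequality to the first and last rows of $M$, in which only the pair $(1,n)$ is counted twice. The end pairs contribute at least $2\gamma\psi(\bar u)-o(s)$. By (i), $E_{\rm end}(\bs k)\le C/\gamma$, so $\gamma|E_{\rm end}(\bs k,\bs\theta^\ast)|\le C\sqrt{\gamma s}=o(1)$. By (iii), the inner pairs then contribute at least
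\begin{align}
E_{\rm in}(\bs\theta^\ast)\ge\frac{E_{\rm in}(\bs k,\bs\theta^\ast)^2}{E(\bs k)}\ge\frac{(\Lambda-2\bar u+o(1))^2}{2\gamma n}.
\end{align}
Hence $\sigma_n^\ast\ge\Sigma(\Lambda+o(1))-o(s)$. The functions $\Sigma/s$ are convex in $\Lambda$ and locally bounded uniformly in $n,\gamma$, so they are uniformly locally Lipschitz. This proves $\sigma_n^\ast=\Sigma(\Lambda)+o(s)$.

Finally, convexity of $\sigma-E$ and minimality of $\bs\theta^\ast$ give $E(\bs\theta^\circ-\bs\theta^\ast)\le\sigma(\bs\theta^\circ)-\sigma(\bs\theta^\ast)=o(s)$. Since $s/\gamma\le1$ and $\gamma s\le1/n$, (ii) shows that the oscillation of $\bs\theta^\circ-\bs\theta^\ast$ tends to zero. Its first entry vanishes, which completes the proof. $\square$

\medskip
The flat profile $\sqrt{T_LT_R}$, with cost $8\gamma\sinh^2(\Lambda/4)$, thus emerges for $n\ll(\omega/\gamma)^2$, and the squared-log law for $n\gg(\omega/\gamma)^2$. The crossover length is the square of the mean free path $\omega/\gamma$. So the profile stays flat in chains much longer than a free path, and the flattening is due to the contacts.

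Ref.\,\cite{pg} also noticed, for three oscillators, that the least EPR has a maximum as a function of $\gamma$, and left its meaning open. For long chains $\sigma_n^\ast$ is comparable to $s$, so the maximum lies at $\gamma$ of order $\omega/\sqrt n$. There the contact resistance $2/\gamma$ matches the bulk resistance $2\gamma n/\omega^2$. A related turnover of the conductance is discussed in Ref.\,\cite{turnover}.

\section{Possible developments}

The least cost of a temperature difference in these chains is a squared thermodynamic length divided by the number of oscillators, and the squared logarithm is the case of constant conductivity. Our proof gives no rate of convergence in Theorem \ref{th:main}, and it does not cover unbounded curvature, as in quartic springs. In higher dimensions one expects $\Phi(T^\ast)$ to be harmonic, but the total EPR is no longer small and Lemma \ref{lem:apriori} needs a substitute. We have also kept the temperature ratio fixed. At fixed $n$, Eq.\,(\ref{eq:pairs}) gives $\sigma_n^\ast\ge\gamma M_{1n}\psi(\Lambda)$, which grows like $1/T_L$ as $T_L\to0$. It would be interesting to know at which ratio this growth overtakes the squared logarithm.

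\begin{appendix}

\section{EPR as a Fisher information}
\label{app:fisher}

The stationary equation is $\nabla\cdot(\bs b\rho)=\gamma\sum_kT_k\partial_{p_k}^2\rho$, where the drift $\bs b$ grows at most linearly and $\nabla\cdot\bs b=-\gamma n$. Take a smooth $0\le\chi\le1$ with compact support in $(0,\infty)$. Let $\Psi$ vanish near zero, with $\Psi''(t)=\chi(t)/t$. Then $t\Psi'-\Psi=\int_0^t\chi$, and
\begin{align}
\nabla\cdot(\bs b\Psi(\rho))=\gamma\sum_kT_k\Big[\partial_{p_k}^2\Psi(\rho)-\chi(\rho)\frac{(\partial_{p_k}\rho)^2}{\rho}\Big]+\gamma n\int_0^\rho\chi .
\end{align}
Integrate against a spatial cutoff. Since $\Psi(\rho)$ is bounded by a multiple of $\rho$, the total derivatives disappear as the cutoff is removed. Letting $\chi\uparrow1$ gives $\sum_kT_k\int(\partial_{p_k}\rho)^2/\rho=n$. Integration by parts gives $\av{D_kg}=\av{g\,(p_k+T_k\partial_{p_k}\log\rho)}$, so
\begin{align}
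d_k^2=\av{p_k^2}-2T_k+T_k^2\int(\partial_{p_k}\rho)^2/\rho .
\end{align}
Dividing by $T_k$ and summing yields Eq.\,(\ref{eq:fisher}).

\section{Local equilibrium}
\label{app:le}

Call a probability measure $\nu$ on the infinite chain a {\it $T$-state} if $\sum_h(1+h^2)^{-1}\nu(|z_h|^2)<\infty$ and $\nu(D_hg)=\nu(B_hg)=0$ at the uniform temperature $T$. Here $h$ is arbitrary, and $g$ is smooth and compactly supported in the variables of a finite block containing $h$ and $h\pm1$. These equations say that the momenta are independent Maxwellians, and that the displacements in a block have the Gibbs law given those outside. Let
\begin{align}
\mathcal V=p_0^2+r_0V'(r_0)+q_0W'(q_0)\ge|z_0|^2/C .
\end{align}
We claim that every $T$-state has $\nu(\mathcal V)\ge2T$, with equality if and only if $\nu=\mu_T$.

In the pinned case there is exactly one $T$-state. Existence follows by compactness, since finite Gibbs measures with zero boundary conditions are centred and have all moments bounded, locally uniformly in $T$, by the Brascamp--Lieb inequality \cite{bl}. For uniqueness, run the overdamped Langevin dynamics in a block with two boundary conditions, the same initial point and the same noise. The difference obeys
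\begin{align}
\dot y_k=c_k(y_{k+1}-y_k)+c_{k-1}(y_{k-1}-y_k)-c_k'y_k,
\end{align}
with $0\le c_k\le\sup V''$ and $c_k'\ge\inf W''$. Choose $\epsilon>0$ with $2(e^\epsilon-1)\sup V''=\inf W''$. The maximum principle gives $|y_k|\le\sum_j|y_j|e^{-\epsilon|k-j|}$, where $j$ runs over the two boundary sites. As $t\to\infty$ this couples the two conditional Gibbs laws. Enlarging the block and using the moment condition proves uniqueness. Shift invariance and continuity in $T$ follow, and $\mu_T(\mathcal V)=T+\mu_T(q_0U_0)=2T$.

In the unpinned case, the law of the stretches in a block, given their sum and all other variables, is symmetric. By de Finetti's theorem $\nu$ is a mixture of product measures. These arise by conditioning on the tail field, so they satisfy the same equations. If $\nu_1$ is the law of one stretch in such a component, the equation for $B_1$ with $g=g(r_0)$ reads $\nu_1(V'g-Tg')=t\,\nu_1(g)$, where $t=\nu_1(V')$. Hence $\nu_1$ has density proportional to $e^{-(V(r)-tr)/T}$, and $\nu_1(rV')=T+t\,\nu_1(r)$. Since $V$ is even, $t\,\nu_1(r)>0$ unless $t=0$. This proves the claim.

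Now take a regular sequence. Let $\nu^k$ be the law of the configuration seen from site $k$, and let $\Pi_n=n^{-1}\sum_k\delta_{(x_k,\nu^k)}$. Equation (\ref{eq:virial}) reads $\sum_{k\in\mathbb Z}\av{\tau_k\mathcal V}=2\sum_kT_k$. Therefore the $\Pi_n$ are tight, and by Fatou's lemma every limit $\Pi$ satisfies
\begin{align}
\int\nu(\mathcal V)\,d\Pi(x,\nu)\le2\int_0^1T(x)\,dx,
\end{align}
as well as the moment condition almost surely. Its first marginal is Lebesgue measure. Since $\max_k(d_k+b_k)\to0$ by Lemma \ref{lem:apriori}, almost every $\nu$ is a $T(x)$-state. The claim forces $\nu=\mu_{T(x)}$, which proves Lemma \ref{lem:le} for bounded $g$. Applying this to $\min(\mathcal V,K)$ and subtracting from the virial identity gives
\begin{align}
\frac1n\sum_{k\in\mathbb Z}\av{\tau_k(\mathcal V-K)_+}\to\int_0^1\mu_{T(x)}\big((\mathcal V-K)_+\big)\,dx .
\end{align}
The limit vanishes as $K\to\infty$. This uniform integrability extends the result to $g$ of quadratic growth. $\square$

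\section{Closed forms}
\label{app:closed}

Lemma \ref{lem:closed} is an analogue of Varadhan's theorem \cite{varadhan}. We prove it by combining the Helffer--Sj\"ostrand identity \cite{hs} with a standard approximation argument for Dirichlet operators \cite{akr}.

First, the nonnegative operator $\mathcal N=\sum_j\partial_j^\ast\partial_j$ is essentially self-adjoint on $\Cloc\subset L^2(\mu)$. To see this, suppose that $\mathcal N^\ast f=-f$. Let $\mathcal N_N$ be the part of the sum with sites in $[-N,N]$. Let $g_t=e^{-t\mathcal N_N}g$, where $g$ is local, smooth and bounded with bounded derivatives. This is the average of $g$ over a finite-dimensional diffusion with the outer displacements frozen, so $g_t\in\Cloc$.

The derivative of that diffusion with respect to $q_j$, $|j|=N+1$, solves a linear tridiagonal system with bounded coefficients. The second derivative solves the same system, with a source bounded by squares of the first. Gronwall's inequality in the norm $\sup_ke^{|k-j|}|y_k|$ bounds both by $Ce^{Ct-|k-j|}$ at site $k$, with constants now depending also on $T$. Only these two values of $j$ contribute to $(\mathcal N-\mathcal N_N)g_t$. Hence
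\begin{align}
\frac{d}{dt}\mu(fg_t)=-\mu(f\,\mathcal N_Ng_t)=\mu(fg_t)+O(e^{Ct-N}).
\end{align}
Letting $N\to\infty$ gives $e^t|\mu(fg)|\le\mu(|f|)\sup|g|$ for all $t$. So $f=0$, as required.

Now let $\bs f=(\xi,\zeta)$ be closed and orthogonal to all exact forms. Let $i$ run over the two labels $p_0,q_0$, and take $F=\sum_i\partial_i^\ast Z_i$ with $Z_i\in\Cloc$. Write $H_{ij}=\partial_i\partial_jH$. Using $[\partial_j,\partial_i^\ast]=H_{ij}/T$ and Eq.\,(\ref{eq:closed}),
\begin{align}
0=\sum_j\mu(f_j\partial_jF)=\sum_i\mu(f_i\,\mathcal NZ_i)+\frac1T\sum_{i,j}\mu(Z_iH_{ij}f_j).
\end{align}
Thus $\mathcal N^\ast f_i=-T^{-1}\sum_jH_{ij}f_j$, which lies in $L^2(\mu)$. Since $\mathcal N^\ast$ is the closure of $\mathcal N$, it is nonnegative. Therefore
\begin{align}
0\ge\sum_{i,j}\mu(f_iH_{ij}f_j)=\mu\big(\xi^2+W''(q_0)\zeta^2+V''(r_0)(\zeta_1-\zeta_0)^2\big).
\end{align}
So $\xi=0$, and in the pinned case $\zeta=0$. In the unpinned case $\zeta$ is shift invariant, hence constant, because $\mu$ is a product measure. $\square$

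\section{Estimates for the harmonic chain}
\label{app:harm}

Let $A$ be the tridiagonal matrix with $2$ on the diagonal and $-1$ next to it. Its eigenvalues and normalized eigenvectors are
\begin{align}
\lambda_\alpha=4\sin^2\frac{\alpha\pi}{2(n+1)},\qquad a_\alpha^k=\sqrt{\frac2{n+1}}\sin\frac{\alpha k\pi}{n+1}.
\end{align}
Note that $(a_\alpha^1)^2\le2\lambda_\alpha/(n+1)$ and $\sum_\alpha\lambda_\alpha^{-1/2}\le Cn\log n$. Let $G=(A-\Omega^2+i\gamma\Omega)^{-1}$. Solving the dynamics by Fourier transform in time gives $\av{p_k^2}=\sum_hM_{kh}T_h$ and $\av{q_1^2}=\sum_hQ_hT_h$, with
\begin{align}
M_{kh}=\frac\gamma\pi\int_{\mathbb R}\Omega^2|G_{kh}|^2d\Omega,\qquad Q_h=\frac\gamma\pi\int_{\mathbb R}|G_{1h}|^2d\Omega .
\end{align}
Equilibrium shows that $\sum_hM_{kh}=1$ and $\sum_hQ_h=n/(n+1)$. We also use the normal-mode solution of the Lyapunov equation \cite{bll,pg}. With $\theta_{\alpha\beta}=\sum_ka_\alpha^ka_\beta^k\theta_k$, it reads
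\begin{align}
(M\bs\theta)_k&=\sum_{\alpha,\beta}a_\alpha^ka_\beta^k\,\Gamma_{\alpha\beta}\theta_{\alpha\beta},\qquad
\bs Q\cdot\bs\theta=\sum_{\alpha,\beta}a_\alpha^1a_\beta^1\,\frac{2\Gamma_{\alpha\beta}\theta_{\alpha\beta}}{\lambda_\alpha+\lambda_\beta}, \label{eq:modes}\\
\Gamma_{\alpha\beta}&=\frac{2\gamma^2(\lambda_\alpha+\lambda_\beta)}{(\lambda_\alpha-\lambda_\beta)^2+2\gamma^2(\lambda_\alpha+\lambda_\beta)}\le\frac{16\gamma^2}{(\lambda_\alpha-\lambda_\beta)^2+16\gamma^2}. \label{eq:Gamma}
\end{align}

{\it Total current.} Let $\mathcal J=\sum_kp_k(q_{k+1}-q_{k-1})/2$. Then $\av{\mathcal J}=-\sum_kJ_k=E(\bs k,\bs T)$ by Eq.\,(\ref{eq:bilinear}), and $L\mathcal J=(q_n^2-q_1^2)/2-\gamma\mathcal J$. By linearity and reflection symmetry we obtain, as in Ref.\,\cite{bll},
\begin{align}
2\gamma E(\bs k,\bs\theta)=\sum_hQ_h(\theta_{n+1-h}-\theta_h). \label{eq:total}
\end{align}
In particular $E(\bs k)\le n/2\gamma$.

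{\it Moments.} Let $X=\mathrm{diag}(1,\dots,n)$, $S=[A,X]$ and $l^2=\gamma^{-2}+(\gamma|\Omega|)^{-1}$. In operator norm, $\|G\|\le l^2$, $\|A^{1/2}G\|\le l$, $\|SA^{-1/2}\|\le2$ and $\|[X,S]\|\le2$. Since $S$ is antisymmetric, $\|GS\|\le2l$. Moreover
\begin{align}
[X,[X,G]]=\big(2GSGS+G[X,S]\big)G .
\end{align}
Taking the norm of the $h$-th column, and then using H\"older's inequality, we find for $0\le j\le4$
\begin{align}
\sum_k|k-h|^j|G_{kh}|^2\le Cl^j\sum_k|G_{kh}|^2=Cl^j\sum_\alpha\frac{(a_\alpha^h)^2}{(\lambda_\alpha-\Omega^2)^2+\gamma^2\Omega^2}.
\end{align}
For $|\Omega|>\gamma$ we have $l^2\le2/\gamma^2$. For $|\Omega|\le\gamma$ put $y=\gamma|\Omega|$. Then $l^2\le2/y$, and the denominator is at least $(\lambda_\alpha^2+y^2)/3$. Integrating over $\Omega$,
\begin{align}
\sum_kM_{kh}|k-h|^3&\le\frac C{\gamma^3}+\frac C{\gamma^2}\sum_\alpha\frac{(a_\alpha^h)^2}{\lambda_\alpha^{1/2}}, \label{eq:third}\\
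\sum_hQ_h(h-1)&\le\frac C\gamma+C\sum_\alpha\frac{(a_\alpha^1)^2}{\lambda_\alpha^{3/2}}\le C\Big(\frac1\gamma+\log n\Big). \label{eq:Qmoment}
\end{align}
Summing Eq.\,(\ref{eq:third}) over $h$ gives the second bound in Eq.\,(\ref{eq:moments}). For $h=1$ its right-hand side is at most $C(\gamma^{-3}+\gamma^{-2})$. The first bound follows, directly if $\gamma\ge1$ and by H\"older's inequality if $\gamma\le1$.

{\it Small $\gamma$.} Since $\sum\theta_{\alpha\beta}^2=|\bs\theta|^2$, Eq.\,(\ref{eq:modes}) shows that $0\le M\le I$ as a quadratic form. Hence $\sum_hM_{1h}^2\le M_{11}$ and $M_{1n}\le M_{11}$. The same equation, with the Cauchy--Schwarz inequality for $\bs Q$, gives
\begin{align}
\max\big(M_{11},|\bs Q|^2\big)\le\frac4{(n+1)^2}\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\to0\qquad\text{if }n\to\infty,\ \gamma\to0. \label{eq:small}
\end{align}
The limit follows from Eq.\,(\ref{eq:Gamma}), because the eigenvalue distribution converges to a law without atoms. For $\gamma\le n^{-1/2}$ we have $s\ge\gamma/2$, so $\gamma M_{1n}=o(s)$. For $\gamma\ge n^{-1/2}$ we have $s\ge1/2\gamma n$, while Eq.\,(\ref{eq:moments}) gives $\gamma M_{1n}\le C/\gamma n^2$. This completes (i).

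{\it Splitting.} We have $E(\bs\theta)=\gamma\sum(1-\Gamma_{\alpha\beta})\theta_{\alpha\beta}^2$. Write $\mathrm{diag}\,\bs\theta=\Theta'+\Theta''$, where $\Theta'$ keeps the normal-mode entries with $|\lambda_\alpha-\lambda_\beta|>\gamma$. By Eq.\,(\ref{eq:Gamma}), in Hilbert--Schmidt norm,
\begin{align}
\gamma\|\Theta'\|_{\rm HS}^2+\gamma^{-1}\|[A,\Theta'']\|_{\rm HS}^2\le17E(\bs\theta).
\end{align}
In the site basis define $\theta'_k=\Theta'_{kk}-\Theta'_{k-1,k+1}$, and likewise $\theta''_k$, with entries out of range set to zero. Then $\bs\theta=\bs\theta'+\bs\theta''$ and $\theta''_k-\theta''_{k+1}=[A,\Theta'']_{k,k+1}$. This proves (ii).

{\it End averages.} Let $\bs\theta$ be as in (iii). Let $\bs P$ be either of the probability vectors $(M_{1h})_h$ and $(n+1)\bs Q/n$. By (ii) and Eqs.\,(\ref{eq:moments}) and (\ref{eq:Qmoment}),
\begin{align}
|\bs P\cdot\bs\theta''-\theta_1''|^2\le\sum_hP_h(h-1)\sum_k(\theta''_{k+1}-\theta''_k)^2=O(s+\gamma s\log n)=o(1).
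\end{align}
Also $|\bs\theta'|^2=O(1/(1+\gamma^2n))$. If $\gamma\ge n^{-1/4}$ this tends to zero. Otherwise it is bounded, and $|\bs P|\to0$ by Eq.\,(\ref{eq:small}). In both cases $\bs P\cdot\bs\theta'=o(1)$. Hence $\bs Q\cdot\bs\theta$ and $(M\bs\theta)_1$ both equal $\theta_1''+o(1)$. The same argument at the other end and Eq.\,(\ref{eq:total}) prove (iii). $\square$

\end{appendix}

\begin{thebibliography}{99}

\bibitem{pg} M. Polettini and A. Garilli, {\it Sustaining a temperature difference}, SciPost Phys. {\bf 9}, 030 (2020), arXiv:2005.06289.

\bibitem{bejan} A. Bejan and J. L. Smith, {\it Thermodynamic optimization of mechanical supports for cryogenic apparatus}, Cryogenics {\bf 14}, 158 (1974).

\bibitem{brv} M. Bolsterli, M. Rich and W. M. Visscher, {\it Simulation of nonharmonic interactions in a crystal by self-consistent reservoirs}, Phys. Rev. A {\bf 1}, 1086 (1970).

\bibitem{bll} F. Bonetto, J. L. Lebowitz and J. Lukkarinen, {\it Fourier's law for a harmonic crystal with self-consistent stochastic reservoirs}, J. Stat. Phys. {\bf 116}, 783 (2004), arXiv:math-ph/0307035.

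\bibitem{roy} D. Roy, {\it Crossover from ballistic to diffusive thermal transport in quantum Langevin dynamics study of a harmonic chain connected to self-consistent reservoirs}, Phys. Rev. E {\bf 77}, 062102 (2008), arXiv:0803.0278.

\bibitem{bllo} F. Bonetto, J. L. Lebowitz, J. Lukkarinen and S. Olla, {\it Heat conduction and entropy production in anharmonic crystals with self-consistent stochastic reservoirs}, J. Stat. Phys. {\bf 134}, 1097 (2009), arXiv:0809.0953.

\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, {\it Nonlinear diffusion limit for a system with nearest neighbor interactions}, Commun. Math. Phys. {\bf 118}, 31 (1988).

\bibitem{letizia} V. Letizia and S. Olla, {\it Non-equilibrium isothermal transformations in a temperature gradient from a microscopic dynamics}, Ann. Probab. {\bf 45}, 3987 (2017), arXiv:1505.05002.

\bibitem{varadhan} S. R. S. Varadhan, {\it Nonlinear diffusion limit for a system with nearest neighbor interactions II}, Pitman Res. Notes Math. Ser. {\bf 283}, 75 (1993).

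\bibitem{salamon} P. Salamon and R. S. Berry, {\it Thermodynamic length and dissipated availability}, Phys. Rev. Lett. {\bf 51}, 1127 (1983).

\bibitem{msh} J. C. Mattingly, A. M. Stuart and D. J. Higham, {\it Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise}, Stoch. Process. Appl. {\bf 101}, 185 (2002), Section 3.

\bibitem{turnover} K. A. Velizhanin, S. Sahu, C.-C. Chien, Y. Dubi and M. Zwolak, {\it Crossover behavior of the thermal conductance and Kramers' transition rate theory}, Sci. Rep. {\bf 5}, 17506 (2015), arXiv:1312.5422.

\bibitem{bl} H. J. Brascamp and E. H. Lieb, {\it On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. {\bf 22}, 366 (1976).

\bibitem{hs} B. Helffer and J. Sj\"ostrand, {\it On the correlation for Kac-like models in the convex case}, J. Stat. Phys. {\bf 74}, 349 (1994).

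\bibitem{akr} S. Albeverio, Yu. G. Kondratiev and M. R\"ockner, {\it An approximate criterium of essential self-adjointness of Dirichlet operators}, Potential Anal. {\bf 1}, 307 (1992).

\end{thebibliography}

\end{document}
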